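# A short proof of the Dynkin diagram theorem for fat Hoffman graphs with smallest eigenvalue at least −3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Koolen, Munemasa and Taniguchi proved that the special (−)-graph of a fat, indecomposable, (−3)-saturated, integrally represented Hoffman graph is a Dynkin or extended Dynkin graph of type A or D. We replace their case analysis by one identity. Tensoring the vector that represents a slim vertex with its fat incidence vector gives a vector of norm $d(3-d)=2$, whether the number $d$ of fat neighbours is 1 or 2. These vectors have non-positive inner products, and their diagram is the special (−)-graph. The proof is self-contained. It also determines the possible special (−)-graphs when saturation, indecomposability and integrality are dropped.

## 1. The theorem

### Definitions

Graphs are finite, simple and non-empty. The *norm* of a vector $v$ is $(v,v)$.

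A *Hoffman graph* $\mathfrak H$, introduced by Woo and Neumaier [10], is a graph whose vertices are divided into a set $V$ of *slim* vertices and a set $F$ of *fat* vertices. The fat vertices are pairwise non-adjacent, and each has a slim neighbour. For $x\in V$, let $d(x)$ be the number of fat neighbours of $x$, and let $c(x)\in\{0,1\}^F$ be their indicator vector. We call $\mathfrak H$ *fat* if $d(x)\ge1$ for all $x\in V$.

Let $A_s$ be the adjacency matrix of the subgraph induced on $V$, and let $C$ be the matrix with rows $c(x)$. The smallest eigenvalue of $A_s-CC^{T}$ is denoted by $\lambda_{\min}(\mathfrak H)$. Thus $\lambda_{\min}(\mathfrak H)\ge-3$ means that
$$M=A_s-CC^{T}+3I$$
is positive semidefinite. Equivalently, $M$ is the Gram matrix of vectors $\psi(x)\in\mathbb R^n$, $x\in V$, called a *reduced representation of norm 3*. Entry by entry,
$$
(\psi(x),\psi(y))+(c(x),c(y))=
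\begin{cases}
3&\text{if }x=y,\\
1&\text{if }x,y\text{ are adjacent in }\mathfrak H,\\
0&\text{otherwise.}
\end{cases}\tag{1}
$$

For such an $\mathfrak H$ we use the following notions from [3].

* The *special graph* $\mathcal S$ has vertex set $V$, with distinct $x,y$ joined when $M_{xy}\neq0$. In the *special (−)-graph* $\mathcal S^-$ they are joined when $M_{xy}<0$.
* $\mathfrak H$ is *decomposable* if $V$ splits into two non-empty parts such that vertices in different parts have exactly one common fat neighbour when adjacent, and none otherwise. This says that $M$ vanishes between the parts. So $\mathfrak H$ is indecomposable exactly when $\mathcal S$ is connected.
* $\mathfrak H$ is *(−3)-saturated* if no new fat vertex can be attached while keeping $\lambda_{\min}\ge-3$.
* $\Lambda=\Lambda^{\rm red}(\mathfrak H,3)$ is the lattice generated by the $\psi(x)$. We call $\mathfrak H$ *integrally represented* if $\Lambda$ is isometric to a sublattice of some $\mathbb Z^n$. In that case we take $\psi(x)\in\mathbb Z^n$.

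The graph $\mathsf A_k$ is the path on $k$ vertices, and $\tilde{\mathsf A}_{k-1}$ is the cycle on $k\ge3$ vertices. To *double* a vertex is to add a non-adjacent copy with the same neighbours. For $k\ge2$, doubling one end of $\mathsf A_k$ gives $\mathsf D_{k+1}$, and then doubling the other end gives $\tilde{\mathsf D}_{k+1}$. In particular, $\mathsf D_3=\mathsf A_3$ and $\tilde{\mathsf D}_3=\tilde{\mathsf A}_3$.

> **Theorem 1** (Jang, Koolen, Munemasa and Taniguchi [3, Theorem 4.8]). Let $\mathfrak H$ be a fat, indecomposable, (−3)-saturated Hoffman graph such that $\Lambda^{\rm red}(\mathfrak H,3)$ is isometric to a sublattice of $\mathbb Z^n$. Then $\mathcal S^-$ is connected, and is isomorphic to $\mathsf A_m$, $\mathsf D_m$, $\tilde{\mathsf A}_m$ or $\tilde{\mathsf D}_m$ for some $m$.

### Previous work

The proof in [3] first shows that $\mathcal S^-$ is connected. Most of the work then lies in Lemmas 4.5–4.7 there. These analyse the possible neighbours and second neighbours of a vertex in coordinates, with separate arguments for $d(x)=1$ and $d(x)=2$. They bound the degree by 4 and treat degrees 3 and 4 in each case. A final argument assembles the local descriptions.

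I know of no other proof. The theorem is quoted from [3] by Koolen, Rehman and Yang [6], and is discussed in the survey [4]. Special graphs in the case $\lambda_{\min}>-3$ are studied in [2, 7]. The classification is continued in [5], which I have not been able to consult.

### What is new

The new ingredient is Lemma 1 below. It removes both the positive edges of $\mathcal S$ and the distinction between $d(x)=1$ and $d(x)=2$. The shape of $\mathcal S^-$ then follows from the fact that three signs cannot be pairwise opposite. This replaces Lemmas 4.5–4.7 of [3] and the assembly argument. The short connectivity argument is that of [3], slightly streamlined and given in full.

The proof uses no result of [3], no classification of root systems, and no classification of graphs by eigenvalues.

It also shows that saturation and indecomposability are needed only for connectivity, and integrality only for connectivity and for excluding type E. This gives Theorem 2 in Section 3, which covers the exceptional lattices as well. For completeness, Section 4 proves the other, easier theorem announced in the abstract of [3].

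## 2. Proof of Theorem 1

Let $\mathfrak H$ be fat with $\lambda_{\min}(\mathfrak H)\ge-3$. By (1), $\psi(x)$ has norm $3-d(x)$, so $d(x)\in\{1,2,3\}$. If $d(x)=3$, then $\psi(x)=0$ and $x$ is isolated in $\mathcal S$.

### Step 1. The tensor product

Define
$$\theta(x)=\psi(x)\otimes c(x).$$
This is the vector with coordinates $\psi(x)_i\,c(x)_f$, for $1\le i\le n$ and $f\in F$. It is an integer vector whenever $\psi(x)$ is.

**Lemma 1.** *If $d(x)\in\{1,2\}$, then $\theta(x)$ has norm 2. For $x\ne y$, the integer $(\theta(x),\theta(y))$ is negative if $xy$ is an edge of $\mathcal S^-$, and zero otherwise.*

*Proof.* Put $p=(\psi(x),\psi(y))$ and $q=(c(x),c(y))$. These are integers, $q\ge0$, and $(\theta(x),\theta(y))=pq$.

If $x=y$, then $pq=(3-d(x))\,d(x)$, which equals 2 for $d(x)\in\{1,2\}$.

If $x\ne y$, then $p+q\in\{0,1\}$ by (1). When $p<0$, this forces $q>0$, so $pq<0$. When $p\ge0$, it forces $p=0$ or $q=0$. ∎

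The identity $(\theta(x),\theta(y))=pq$ is the familiar one behind Schur's product theorem [8].

### Step 2. Integer vectors of norm 2

The next fact is classical, and the device of viewing supports as edges is familiar from Cameron, Goethals, Seidel and Shult [1]. Here is a direct proof.

**Lemma 2.** *Take a finite family of vectors of norm 2 in $\mathbb Z^N$ with pairwise non-positive inner products. Let $G$ be the graph joining two of them when their inner product is negative. If $G$ is connected, then it is $\mathsf A_m$, $\mathsf D_m$, $\tilde{\mathsf A}_m$ or $\tilde{\mathsf D}_m$ for some $m$.*

*Proof.* The vectors are distinct, and each has the form $\pm e_i\pm e_j$ with $i\neq j$. The supports $\{i,j\}$ that occur are the edges of a simple graph $T$ on the coordinates in use. Since $G$ is connected, so is $T$.

If $T$ is a single edge, any two of the vectors are orthogonal or opposite, so $G$ is $\mathsf A_1$ or $\mathsf A_2$. Assume that $T$ has $k\ge2$ edges.

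If two vectors have different supports meeting at $i$, their inner product is the product of their $i$-th coordinates. Hence:

$(*)$ *Such vectors have opposite signs at $i$, and are adjacent in $G$.*

Three signs cannot be pairwise opposite. So $T$ has maximum degree 2, and is a path or a cycle.

By $(*)$, all vectors supported on a given edge of $T$ have the same sign at any endpoint of degree 2. So each edge supports exactly one vector, except that an end edge of a path may support two. Those two agree in one coordinate and differ in the other, so they are orthogonal.

Thus two vectors are adjacent exactly when their supports are different and meet. If $T$ is a cycle, then so is $G$. If $T$ is a path, then $G$ is $\mathsf A_k$ with neither, one or both of its ends doubled. ∎

### Step 3. Connectivity

This step follows Lemma 4.2 and Proposition 4.3 of [3].

**Lemma 3.** *Under the hypotheses of Theorem 1, $\mathcal S^-$ is connected.*

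*Proof.* Each $\psi(x)\in\mathbb Z^n$ has at most two non-zero coordinates, each equal to $\pm1$.

Every coordinate $i$ in use takes both signs. Otherwise, attach a new fat vertex to all $x$ with $\psi(x)_i\ne0$. The new matrix $M$ is the Gram matrix of the $\psi(x)$ with coordinate $i$ deleted. It is positive semidefinite, contrary to saturation.

Suppose that $\psi(x)_i=1$ and $\psi(y)_i=-1$, and that $x,y$ are not adjacent in $\mathcal S^-$. Then $\psi(x)=u+e_i$ and $\psi(y)=u-e_i$, where $u=\pm e_j$ for some $j\ne i$. Since coordinate $j$ takes both signs, some $z$ has $(\psi(z),u)=-1$. Then
$$(\psi(z),\psi(x))+(\psi(z),\psi(y))=-2 .$$
Both terms are at least $-1$ by (1), because $d(x)=d(y)=1$. So $z$ is a common neighbour of $x$ and $y$ in $\mathcal S^-$.

It follows that all vertices using a given coordinate lie in one component of $\mathcal S^-$. The ends of any edge of $\mathcal S$ use a common coordinate, and $\mathcal S$ is connected. Hence $\mathcal S^-$ is connected. ∎

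**Proof of Theorem 1.** By Lemma 3, $\mathcal S^-$ is connected. If some $d(x)=3$, then $x$ is isolated, so $\mathcal S^-=\mathsf A_1$. Otherwise, by Lemma 1, the integer vectors $\theta(x)$ satisfy the hypotheses of Lemma 2 with $G=\mathcal S^-$. ∎

## 3. Dropping the hypotheses

**Theorem 2.** *Let $G$ be a graph.*

1. *$G$ is the special (−)-graph of a fat Hoffman graph with $\lambda_{\min}\ge-3$ if and only if the largest eigenvalue of $G$ is at most 2.*
2. *$G$ is the special (−)-graph of an integrally represented fat Hoffman graph with $\lambda_{\min}\ge-3$ if and only if every component of $G$ is of type $\mathsf A$, $\mathsf D$, $\tilde{\mathsf A}$ or $\tilde{\mathsf D}$.*

*Proof.* Let $A$ be the adjacency matrix of $G$, and let $\rho$ be its largest eigenvalue.

Suppose that $G=\mathcal S^-$. As $A$ has non-negative entries, there is a non-negative unit vector $\alpha$ with $\alpha^TA\alpha=\rho$. Every $\theta(x)$ has norm 2 or 0, so Lemma 1 gives
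$$0\le\Big\|\sum_{x\in V}\alpha_x\theta(x)\Big\|^2\le 2-\alpha^TA\alpha=2-\rho .$$
In the integrally represented case, Lemmas 1 and 2 apply to each component with more than one vertex. This proves both "only if" statements.

Conversely, take the complement of $G$ as the slim graph, and join one fat vertex to all its vertices. With $J$ the all-ones matrix,
$$M=(J-I-A)-J+3I=2I-A .$$
If $\rho\le2$, this matrix is positive semidefinite and $\mathcal S^-=G$, which proves part 1.

For part 2, we write $2I-A$ as a Gram matrix of integer vectors, using separate coordinates for each component. For a path on $k$ vertices, take $e_i-e_{i+1}$ for $1\le i\le k$. For a cycle, read the indices modulo $k$. To double the first or last vertex of the path, add $-e_1-e_2$ or $e_k+e_{k+1}$, respectively. ∎

By Smith's theorem [9], the connected graphs with largest eigenvalue at most 2 are those of types $\mathsf A,\mathsf D,\tilde{\mathsf A},\tilde{\mathsf D}$, together with $\mathsf E_m$ and $\tilde{\mathsf E}_m$ for $m=6,7,8$. So for *every* fat Hoffman graph with $\lambda_{\min}\ge-3$, the graph $\mathcal S^-$ is a disjoint union of Dynkin and extended Dynkin graphs.

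Saturation cannot be omitted from Theorem 1 itself. Two adjacent slim vertices, each with its own fat neighbour, form an indecomposable, integrally represented Hoffman graph whose $\mathcal S^-$ has no edge.

## 4. The lattice theorem

The following result was not needed above. The proof is the standard argument, essentially as in [3].

**Theorem 3** ([3, Theorem 3.7]). *Let $\mathfrak H$ be fat and indecomposable with $\lambda_{\min}(\mathfrak H)\ge-3$, and put $\delta=\max_x d(x)$. Then $\delta\le3$, and:*

1. *if $\delta=3$, then $\mathfrak H$ consists of one slim vertex and its three fat neighbours;*
2. *if $\delta=2$, then $\Lambda\cong\mathbb Z^k$ for some $k\ge1$;*
3. *if $\delta=1$, then $\Lambda$ is an irreducible root lattice.*

*Proof.* We saw that $\delta\le3$, and that a vertex with $d(x)=3$ is isolated in $\mathcal S$. Since $\mathcal S$ is connected, part 1 follows. Note also that all inner products in $\Lambda$ are integers.

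Suppose that $\delta=2$. Let $U$ be the sublattice generated by the unit vectors of $\Lambda$. Some $\psi(x)$ is a unit vector, and any two unit vectors of $\Lambda$ are parallel or orthogonal. So $U\cong\mathbb Z^k$ with $k\ge1$. If $\psi(x)\in U$ and $xy$ is an edge of $\mathcal S$, then $(\psi(y),u)\ge1$ for some unit vector $u\in\Lambda$. Hence $\psi(y)-u$ has norm at most $2-2+1=1$, and so $\psi(y)\in U$. By connectivity, $\Lambda=U$.

Suppose that $\delta=1$. Then $\Lambda$ is generated by vectors of norm 2, so it is a root lattice and all its norms are even. In any orthogonal decomposition of $\Lambda$, each $\psi(x)$ therefore lies in a single summand. By connectivity they all lie in the same one. ∎
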